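\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Fundamental groups of moduli of stable real curves]
{On the fundamental group of the moduli space of stable real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orbifold fundamental group of the moduli space of
stable real curves of genus $g\ge5$ with any number of real marked
points and conjugate pairs. We also show that, for every $g\ge2$, the
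coarse moduli space of unpointed stable real curves has a free
fundamental group, of rank one for odd $g$ and of rank two for even $g$.
\end{abstract}

\maketitle

\section{Introduction}

The Deligne--Mumford space $\Mbar_{g,n}$ of stable complex curves is
simply connected as an orbifold: the mapping class group is generated
by Dehn twists, and these are killed by the compactification (see
\cite{bp}). Stable real curves of genus $g$ with $k$ real marked points
and $l$ conjugate pairs also form a compact orbifold $\cR_{g,k,l}$.
Here real nodes appear in codimension one. The compactification
therefore joins moduli spaces of different topological types along
walls, and it creates new loops.

In genus zero these loops are well understood. The group
$\pi_1(\cR_{0,k,0})$ is the pure cactus group \cite{djs,dev}, which
acts in coboundary categories \cite{ehkr,hk}. Ceyhan stratified
$\cR_{0,k,l}$ \cite{c1} and presented its fundamental group by paths
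transversal to the walls \cite{c2}. Weighted points are treated in
\cite{ll}. In higher genus, Sepp\"al\"a proved that the moduli space of
stable real curves is connected \cite{se}, Georgieva and Zinger studied
its orientability for the purposes of real Gromov--Witten theory
\cite{gz}, and Pieloch studied the topology of its open strata
\cite{pi}. To our knowledge, its fundamental group has not been
determined for general $g$.

In this paper we calculate $\pi_1(\cR_{g,k,l})$ for all $g\ge5$ and all
$k,l$. The main step concerns the curves without separating real nodes.
Although they have many topological types, their moduli space turns out
to have the abelian fundamental group $\Z\times(\Z/2)^{k+2}$. The
separating nodes with two real branches then contribute involutions,
which satisfy relations of cactus type. The separating nodes with
conjugate branches, which occur only for even $g$ and $k=0$, contribute
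generators of infinite order. Without marked points the group is abelian
for odd $g$, while for even $g$ it contains a free group of rank two and
its form depends on $g$ modulo four. Finally we pass to the coarse moduli
space of unpointed curves and find, for every $g\ge2$, a free group of
rank one or two. The orbifold groups for $1\le g\le4$ are not determined
here.

Section \ref{sec:curves} collects the facts we need about real curves
and mapping class groups. In Section \ref{sec:strat} we describe the
walls and the locus $X_{g,k,l}$ of curves without separating real nodes.
The fundamental group of this locus is calculated in Section
\ref{sec:X}, and that of $\cR_{g,k,l}$ in Section \ref{sec:R} (Theorem
\ref{thm:main}). Section \ref{sec:coarse} treats the coarse moduli space
(Theorem \ref{thm:coarse}).

Fundamental groups and coverings of moduli spaces are taken in the
orbifold sense, with all automorphisms retained, unless we speak of the
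coarse space.

\section{Stable real curves and their moduli}\label{sec:curves}

We begin with standard material, for which we refer to
\cite{gz,liu,se,ss}.

\subsection{Stable real curves}

\begin{defn}
A \emph{stable real curve} of type $(g,k,l)$ is a stable complex curve
$\Sigma$ of arithmetic genus $g$ with an anti-holomorphic involution
$\sigma$, whose marked points are $k$ points $p_1,\dots,p_k$ of
$\R\Sigma=\operatorname{Fix}(\sigma)$ and $l$ ordered pairs
$(q_j,\sigma q_j)$. A \emph{framing} is an orientation of the tangent
line of $\R\Sigma$ at each $p_i$.
\end{defn}

We denote the moduli orbifolds of stable real curves and of framed ones
by $\cR_{g,k,l}$ and $\cF_{g,k,l}$. The map $\cF_{g,k,l}\to\cR_{g,k,l}$
is a regular covering with group $\{\pm1\}^k$.

A curve with $m$ real nodes and $m'$ conjugate pairs of nodes has an
orbifold chart $\R^m\times\C^{m'}\times\R^{m''}$, in which the first two
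factors consist of the smoothing parameters. A real node is either
\emph{hyperbolic}, with smoothing $uv=t$, or \emph{isolated}, with
smoothing $u^2+v^2=t$. The parameter of a hyperbolic node lies in the
tensor product of the real tangent lines of its two branches. A node is
\emph{separating} if its removal disconnects $\Sigma$.

The connected components of the loci of curves with no real node, with
exactly one and with exactly two real nodes are called \emph{chambers},
\emph{walls} and \emph{corners}. Non-real nodes are allowed in all three.
In the chart at a corner we see four chambers and four walls, which need
not be distinct globally.

\subsection{Quotient surfaces}

Let $\Sigma$ be a smooth framed curve. The quotient $S=\Sigma/\sigma$ is a
compact surface with $\chi(S)=1-g$. Its boundary circles are the
\emph{ovals}. The curve is \emph{dividing} if $S$ is orientable. If it is
non-dividing and has $r$ ovals, then $S$ has $g+1-r$ crosscaps. Each $q_j$
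gives an interior point of $S$ with a local orientation.

An oval without marked points is \emph{empty}, and the components of
$\partial S\setminus\{p_1,\dots,p_k\}$ are the \emph{gaps}. By reading an
oval in one direction we obtain a cyclic \emph{word} in the letters
$p_i^{\pm}$, where the sign records the framing. The opposite direction
replaces a word $u$ by the word $\bar u$ with reversed order and signs.

Let $\Mod(S)$ be the group of isotopy classes of homeomorphisms of $S$
preserving each marked point, framing and local orientation. The smooth
curves of the topological type of $S$ form the orbifold $\cT(S)/\Mod(S)$,
where the Teichm\"uller space $\cT(S)$ is a cell. Non-real nodes occur in
codimension two, so chambers correspond to topological types of smooth
curves, and walls to topological types of curves with one node. By the
classification of surfaces, a non-dividing chamber is determined by the
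words of its ovals, each taken up to reversal.

\subsection{Dehn twists}

Let $T(S)\subset\Mod(S)$ be the subgroup generated by the Dehn twists about
two-sided curves.

\begin{lem}\label{lem:twist}
For $g\ge2$, the elements of $T(S)$ are trivial in the fundamental group of
the chamber of $S$.
\end{lem}

\begin{proof}
Let $c$ be a two-sided curve. If $c$ bounds a disc with at most one marked
point, bounds an unmarked M\"obius band, or is parallel to an empty oval,
then its twist is trivial in $\Mod(S)$. Otherwise, pinching the two lifts
of $c$ gives a stable curve with a conjugate pair of nodes. This curve lies
in the same chamber, and the twist is represented by a small circle in the
plane of the smoothing parameter.
\end{proof}

A \emph{crosscap slide} is supported in a Klein bottle with one hole, so it
exists whenever $S$ has at least two crosscaps. It acts on $H^1(S;\R)$ with
determinant $-1$.

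\begin{thm}[Lickorish \cite{li}, Stukow {\cite[\S6]{st}}]\label{thm:stukow}
Let $S$ be a compact non-orientable surface with at least three crosscaps
and finitely many interior marked points. Consider the mapping classes that
fix $\partial S$ pointwise and fix each marked point with its local
orientation. The Dehn twists generate a subgroup of index two in this
group, and the crosscap slides do not belong to it.
\end{thm}

A \emph{bridge} is a simple arc in $S$ which joins two different ovals and
avoids the marked points. Cutting along a bridge leaves $S$ connected and
does not affect its orientability.

\begin{lem}\label{lem:bridge}
Let $\alpha,\alpha'$ be bridges with the same endpoints. If the loop
$\alpha^{-1}\alpha'$ preserves orientation, then $\alpha$ and $\alpha'$ are
in the same $T(S)$-orbit.
\end{lem}

\begin{proof}
Cap off the first oval with a disc. Drag the disc along $\alpha$ up to the
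second oval, and then back along $\alpha'$. The resulting disc push takes
$\alpha$ to $\alpha'$. The orientation-preserving classes in the fundamental
group of a punctured surface are normally generated by two-sided simple
loops. This is clear in the orientable case; otherwise one takes the loops
around the holes and crosscaps and the loops through two consecutive
crosscaps. A push along a two-sided simple loop is a product of twists
\cite[\S4.2]{fm}, and so are its conjugates.
\end{proof}

\section{Stratification of $\cF_{g,k,l}$}\label{sec:strat}

\subsection{Walls and cuts}

A \emph{cut} of $S$ is the isotopy class of a simple arc with ends in gaps,
of an empty oval, or of a one-sided simple curve. Its preimage in $\Sigma$
is an invariant circle, and we require that pinching this circle gives a
stable curve. The node is hyperbolic for an arc and isolated in the other
two cases. In Fenchel--Nielsen coordinates, each cut defines a connected
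face of $\cT(S)$ lying over a wall, and the faces of two distinct disjoint
cuts meet over a corner. A cut or a wall is called \emph{separating} if its
node is separating.

Crossing the wall of an arc amounts to cutting $S$ along the arc and gluing
it back with the two ends interchanged. Crossing an isolated wall exchanges
an empty oval and a crosscap. There are two types of non-separating
hyperbolic walls, according to the position of the preimages $x,x'$ of the
node on the normalization.
\begin{itemize}
\item[\bf(a)] They lie on one oval $u\,x\,v\,x'$. On one side of the wall
this becomes two ovals $u$ and $v$, and the cut is a bridge. On the other
side it becomes one oval $u\bar v$.
\item[\bf(b)] They lie on two ovals $u\,x$ and $v\,x'$. These become one
oval $uv$ on one side and one oval $u\bar v$ on the other.
\end{itemize}
A non-separating wall is called \emph{dividing} if the normalization of its
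general curve is dividing. Exactly one side of such a wall is a dividing
chamber. Both sides of a non-dividing wall are non-dividing.

\subsection{The homomorphism $\Phi$}

Let $\gamma$ be a loop in $\cR_{g,k,l}$ or $\cF_{g,k,l}$ which is in general
position with respect to the walls.
\begin{itemize}
\item Let $e(\gamma)\in\Z$ be the number of its crossings with
non-separating isolated walls, counted with $+1$ when an oval appears and
$-1$ when an oval disappears.
\item Let $h(\gamma)\in\Z/2$ be the number of its crossings with
non-separating hyperbolic walls.
\item Let $\lambda(\gamma)\in\Z/2$ be the value on $\gamma$ of the first
Stiefel--Whitney class of the real Hodge bundle
$H^0(\Sigma,\omega_\Sigma)^\sigma$.
\end{itemize}
In a chart, the nature of a real node is constant along its coordinate
hyperplane. Hence $e$ and $h$ are intersection numbers with closed immersed
hypersurfaces, the first of which is co-oriented. We obtain a homomorphism
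$$
\Phi=(e,h,\lambda):\pi_1\longrightarrow A:=\Z\times\Z/2\times\Z/2 .
$$
For smooth $\Sigma$, taking real parts identifies
$H^0(\Sigma,\omega_\Sigma)^\sigma$ with $H^1(S;\R)$. Thus $\Phi$ takes the
value $(0,0,1)$ on a crosscap slide.

\subsection{Curves without separating real nodes}

Let $X_{g,k,l}\subset\cF_{g,k,l}$ be the open subset of curves having no
separating real node.

\begin{prop}\label{prop:comp}
(i) For $k\ge1$, the components of $X_{0,k,l}$ correspond to the choices of
a cyclic order of the $p_i$ and of a sign for each $p_i$ and each $q_j$, up
to simultaneous reversal of the order and all signs.

(ii) For $k\ge1$, the components of $X_{1,k,l}$ correspond to the choices of
a sign for each $p_i$, up to reversal of all signs.

(iii) For $g\ge2$, the space $X_{g,k,l}$ is connected.

(iv) For $g\ge3$, the map $\Phi:\pi_1(X_{g,k,l})\to A$ is surjective.
\end{prop}

\begin{proof}
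(i) All nodes are separating, so the components are the chambers. The
surface $S$ is a disc, and an orientation of it gives the stated data.
Apart from the framings, these are the un-oriented planar structures of
\cite[\S4]{c1}.

(ii) A rational tail carrying some $p_i$ would be attached at a separating
real node. Hence a non-zero real section $\omega$ of $\omega_\Sigma$ does
not vanish at any $p_i$. Comparing $\omega$ with the framings gives signs,
which are locally constant up to simultaneous reversal. All choices occur.

Every chamber has one oval, or is joined by a bridge to a chamber with one
oval. In the latter case $S$ is a M\"obius band, so the chamber is determined
by its word, which we read in the direction of $\omega$. Through a wall of
type (a) we can split off two consecutive letters onto a second oval. If we
attach this oval again at its other gap, the two letters are transposed.
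Thus all chambers with the same signs lie in one component.

(iii) By using bridges, or an isolated wall if there is no oval, we join any
chamber to a chamber with one oval. If the latter is dividing, then a
non-separating arc with both ends in one gap leads to the non-dividing
chamber with the same word. There are curves of genus $g-1$ with two ovals,
so every change $uv\mapsto u\bar v$ is realized by a wall of type (b). These
changes connect all words.

(iv) Start in a non-dividing chamber with one oval. A crosscap slide gives
$(0,0,1)$. Cross a non-dividing wall of type (a) with empty $v$, and then
contract the new oval. We return to the same chamber with $(e,h)=(-1,1)$.
Finally, since $g-1\ge2$, there is a non-dividing wall of type (b) with empty
$v$ whose two sides both lie in our chamber. It gives $(e,h)=(0,1)$.
\end{proof}

\section{The fundamental group of $X_{g,k,l}$}\label{sec:X}

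In this section we write $X=X_{g,k,l}$ with $g\ge2$, and all walls and cuts
are non-separating. To show that a subgroup is the whole of $\pi_1(X)$, we
construct a section of the associated connected covering.

\subsection{Sections of coverings}

Let $N\to X$ be a covering, and let sections be given over some of the
chambers. A wall is \emph{matched} if both of its sides carry sections and
these continue each other across the wall. Since a wall is connected, it is
enough to check this at one point. Part (iii) below is a version of the
descending link argument of \cite{bb}.

\begin{lem}\label{lem:rules}
(i) If three of the four walls at a corner are matched, then so is the
fourth.

(ii) If all chambers carry sections and all walls are matched, then $N$ has
a section over $X$.

(iii) Let $C$ be a chamber with surface $S$. Let $\cD$ be a non-empty
$\Mod(S)$-invariant set of cuts leading to chambers that carry sections.
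Call two disjoint cuts of $\cD$ \emph{adjacent} if the other two walls at
their corner are matched. Suppose that any two cuts of $\cD$ are related by
a sequence of adjacencies and elements of $T(S)$. Then there is a section
over $C$ which continues the given ones across all cuts of $\cD$.
\end{lem}

\begin{proof}
The covering is trivial over each chart, which gives (i) and (ii). For (iii),
pull $N$ back to the cell $\cT(S)$. For $\alpha\in\cD$, continuation of the
given section across the face of $\alpha$ selects a sheet $n(\alpha)$. The
map $n$ is $\Mod(S)$-equivariant and takes the same value on adjacent cuts.
By Lemma \ref{lem:twist}, the group $T(S)$ fixes every sheet. Hence $n$ is
constant. Its value is $\Mod(S)$-invariant, so it defines a section over the
smooth curves of $C$, and this section extends across the remaining locus of
codimension two.
\end{proof}

\subsection{Reduction to curves with few ovals}

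We call a chamber \emph{small} if it is non-dividing and has at most two
ovals. We call a wall \emph{small} if it is non-dividing and one of its sides
has at most one oval. Both sides of a small wall are small.

\begin{prop}\label{prop:small}
Let $g\ge5$. If the small chambers carry sections for which all small walls
are matched, then $N$ has a section over $X$.
\end{prop}

\begin{proof}
We use the following observation twice. Let $S$ have at least three ovals.
Relate two bridges if they are in the same $T(S)$-orbit, or if they are
disjoint and join different pairs of ovals. Then
\begin{equation}\label{eq:bridges}
\text{any two bridges of $S$ are connected by a chain of related bridges.}
\end{equation}
Indeed, let $\alpha$ and $\beta$ join different pairs of ovals. The surface
cut along $\alpha$ is connected, and it is non-orientable if $S$ is. By Lemma
\ref{lem:bridge} it contains a bridge from the $T(S)$-orbit of $\beta$. If
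$\alpha$ and $\beta$ join the same pair, we compare both with a bridge
joining another pair.

\smallskip\noindent\textbf{Non-dividing chambers.}
We prove by induction on $r\ge2$ that the non-dividing chambers with at most
$r$ ovals carry sections for which all non-dividing walls between them are
matched.

Let $C$ be non-dividing with $r\ge3$ ovals, and let $\cD$ consist of its
bridges and empty ovals. Consider two disjoint bridges joining different
pairs of ovals, or an empty oval and a bridge joining two other ovals. The
other two walls at their corner are non-dividing and lie between chambers
with $r-1$ and $r-2$ ovals. So these cuts are adjacent. By
\eqref{eq:bridges} and Lemma \ref{lem:rules}(iii), we get a section over $C$
matching all non-dividing walls between $C$ and chambers with $r-1$ ovals.
For $r=2$ this is part of the hypothesis.

It remains to consider a non-dividing wall $w$ of type (b) whose sides have
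$r\ge2$ ovals. Its normalization has an oval containing neither $x$ nor $x'$.
Pinch a bridge from this oval to the oval of $x$. At the resulting corner,
the other three walls are non-dividing: two of them lie between $r$ and
$r-1$ ovals, and the third has $r-1$ ovals on both sides. They are matched,
and hence so is $w$.

\smallskip\noindent\textbf{Dividing chambers.}
Let $C$ be dividing, and let $\cD$ be the set of all its non-separating cuts.
Each of them leads to a non-dividing chamber. If two disjoint cuts are
together non-separating, then the other two walls at their corner are
non-dividing, so the cuts are adjacent. Let $S$ have genus $\gamma$ and $r$
ovals. Since $g=2\gamma+r-1$, we have $r\ge3$ or $\gamma\ge2$.

If $r\ge3$, a cut which is not a bridge meets only one oval, and it is
adjacent to a bridge joining two other ovals. Together with
\eqref{eq:bridges}, this verifies the hypothesis of Lemma
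\ref{lem:rules}(iii).

If $\gamma\ge2$, fix a gap. The non-separating arcs with both ends in it form
one $T(S)$-orbit, because the pure mapping class group of $S$ is generated by
twists \cite{fm}. The complement of any arc of $\cD$ has positive genus, so
that arc is adjacent to a member of this orbit. An oval belongs to $\cD$ only
if $r\ge2$, and then it is adjacent to an arc with both ends on another oval.
Again Lemma \ref{lem:rules}(iii) applies.

Each dividing wall has exactly one dividing side, so now all walls are
matched.
\end{proof}

\subsection{Calculation of the group}

\begin{thm}\label{thm:X}
For $g\ge5$ and all $k,l$, the map $\Phi:\pi_1(X_{g,k,l})\to A$ is an
isomorphism.
\end{thm}

\begin{proof}
\textbf{Case $k\le1$.}
Take the base point in the unique non-dividing chamber with $k$ ovals, and
let $y$ be the loop of a crosscap slide. By Lemma \ref{lem:twist} and Theorem
\ref{thm:stukow}, the loops in this chamber form the subgroup
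$\langle y\rangle\subset\pi_1(X)$, which has order two since
$\lambda(y)=1$.

Let $U$ be the union of the small chambers and the small isolated walls. The
other small chambers arise from the first one by opening one or two empty
ovals. Apply Lemma \ref{lem:rules}(iii) to them in turn, with $\cD$ the set
of empty ovals and with the covering associated to $\langle y\rangle$. We see
that every loop in $U$ belongs to $\langle y\rangle$.

There are exactly two small hyperbolic walls, $w_a$ of type (a) and $w_b$ of
type (b). Let $a$ and $b$ be loops which cross $w_a$ and $w_b$ once,
respectively, and otherwise stay in $U$. By Proposition \ref{prop:small}, the
elements $y,a,b$ generate $\pi_1(X)$. We need three relations.

First, a crosscap slide of the normalization gives a loop in $w_a$ or $w_b$
which can be pushed off to either side. Both push-offs lie in $U$ and have
$\lambda=1$. Hence $a$ and $b$ commute with $y$.

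Second, on the normalization of a curve of $w_b$, we may assume that the oval
of $x'$ does not carry $p_1$. Sliding this oval through a crosscap reverses
the tangent line at $x'$ and fixes the one at $x$. Hence $w_b$ is one-sided,
and $b=b^{-1}$ modulo $y$.

Third, take a non-dividing curve of genus $g-2$ with two ovals
\begin{equation}\label{eq:corner}
u\,x\,x'\,z\qquad\text{and}\qquad z',
\end{equation}
where $u$ is $p_1$ or the empty word. Glue $x$ to $x'$ and $z$ to $z'$. At
this corner, both walls which retain the first node are $w_a$. The walls
which retain the second node are $w_b$ and a wall $w'$ which differs from
$w_b$ by an additional empty oval. Contracting that oval gives another corner,
where $w'$ is opposite to $w_b$ and the remaining two walls lie in $U$.
Therefore crossing $w'$ gives $b$ modulo $y$, and the first corner gives
$ab=ba$ modulo $y$.

Thus $\pi_1(X)/\langle y\rangle$ is a quotient of $\Z\times\Z/2$. By
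Proposition \ref{prop:comp}(iv), the pair $(e,h)$ maps it onto
$\Z\times\Z/2$, hence isomorphically. Since $\lambda(y)=1$, the map $\Phi$ is
an isomorphism.

\smallskip\noindent\textbf{Case $k\ge2$.}
We use induction on $k$. Let $Y\subset X$ be the open set of curves on which
a segment of $\R\Sigma$, free of nodes and other marked points, runs from
$p_k$ to $p_1$ in the direction of both framings. Forgetting $p_k$ contracts
no component of such a curve, since that would require a separating real
node. The fibers of $Y\to X_{g,k-1,l}$ are open intervals, and sliding $p_k$
towards $p_1$ shows that this map is a homotopy equivalence. It is compatible
with $\Phi$, so $\Phi$ is an isomorphism on $\pi_1(Y)$. It remains to show
that $\pi_1(Y)\to\pi_1(X)$ is onto. Let $N$ be the connected covering
associated to the image, and let $n_Y$ be its section over $Y$.

In a quotient surface, draw a short boundary segment starting at $p_k$ and a
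short boundary segment ending at $p_1$, both directed by the framings. By a
\emph{tether} (compare \cite{hv}) we mean a simple arc which joins the free
ends of these segments, such that
\begin{itemize}
\item the two segments lie on opposite sides of the arc, and
\item the complement of the arc is connected and non-orientable.
\end{itemize}
The first condition says that crossing the wall of the arc joins the two
segments, so that we arrive in $Y$. Tethers exist in every surface with at
least three crosscaps. Indeed, if the ends lie on different ovals we take a
suitable bridge, and if they lie on the same oval we take an arc through one
or two crosscaps.

Let $S$ be the surface of a small chamber. It has at least $g-1\ge4$
crosscaps. The surfaces obtained by cutting along two tethers are connected
and non-orientable, and their boundaries are divided into segments in the
same way. Hence one tether is taken to the other by a homeomorphism which
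fixes $\partial S$ and the interior marked points with their local
orientations. The complement of a tether has at least two crosscaps, so the
tether is fixed by a crosscap slide. By Theorem \ref{thm:stukow}, the tethers
form a single $T(S)$-orbit. Lemma \ref{lem:rules}(iii) now gives a section
$n'$ over each small chamber which continues $n_Y$ across all tethers. (We do
not need $n'$ to agree with $n_Y$ on the chambers contained in $Y$.)

Let $w$ be a small wall. Its normalization has at most two ovals, so its
quotient has at least $g-2\ge3$ crosscaps. Choose a tether in this quotient,
with short segments that avoid the preimages of the node. It is also a tether
on both sides of $w$. At the corner obtained by pinching it, the wall
opposite to $w$ lies in $Y$. Therefore, in the chart at this corner, the
sections $n'$ on the two sides of $w$ both lie in the sheet of $n_Y$. So $w$
is matched for $n'$. By Proposition \ref{prop:small}, the connected covering
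$N$ has a section, and hence it has degree one.
\end{proof}

\section{The fundamental group of $\cR_{g,k,l}$}\label{sec:R}

We now put back the separating walls. As in genus zero \cite{c2,djs}, the
walls give generators and the corners give relations.

\subsection{Pieces and the group $W_{g,k,l}$}

\begin{defn}
A \emph{piece} $P$ consists of a genus $g_P\ge0$, sets of labels
$I\subset\{1,\dots,k\}$ and $J\subset\{1,\dots,l\}$, a set of $m\in\{1,2\}$
\emph{ends} with $2g_P+|I|+2|J|+m\ge3$, and the following \emph{decoration}:
\begin{itemize}
\item if $g_P=0$, a cyclic order on the union of $I$ and the ends, and a sign
for each element of $I\sqcup J$;
\item if $g_P=1$, a sign for each element of $I$;
\item if $g_P\ge2$, nothing.
\end{itemize}
The \emph{reverse} piece $\bar P$ has the opposite order and signs.
\end{defn}

Two pieces with disjoint labels can be joined at an end of each. The piece
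$PQ$ has genus $g_P+g_Q$, the labels of both, and the remaining ends. It
inherits those signs which its genus requires. In genus zero the two cyclic
orders are spliced at the joined ends. A list of pieces is \emph{complete} if
the genera add up to $g$ and each label occurs exactly once.

\begin{defn}
The group $W=W_{g,k,l}$ has a generator $s(P|Q)=s(Q|P)=s(\bar P|Q)$ for each
complete pair of pieces with one end. The relations are $s(P|Q)^2=1$ and
\begin{equation}\label{eq:rel}
s(P|QR)\;s(PQ|R)\;s(P|Q\bar R)\;s(\bar PQ|R)=1
\end{equation}
for each complete triple in which $P$ and $R$ have one end and are attached
to the two ends of $Q$. The group $\{\pm1\}^k$ acts on $W$ by changing the
signs of the real labels.
\end{defn}

If $PQ$ has genus zero, then \eqref{eq:rel} says that conjugation by the
generator of $P$ reverses $P$ inside $PQ$. This is the nesting relation of
the cactus groups; generators indexed by ordered subsets also occur in the
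pure virtual cactus group of \cite{iklpr}.

\subsection{The main theorem}

Put
$$
G=A\times\bigl(W_{g,k,l}\rtimes\{\pm1\}^k\bigr),\qquad y=(0,0,1)\in A,
$$
and denote the free group of rank $n$ by $F_n$.

\begin{thm}\label{thm:main}
Let $g\ge5$.

(i) If $k>0$ or $g$ is odd, then $\pi_1(\cR_{g,k,l})\cong G$.

(ii) If $k=0$, $l>0$ and $g$ is even, then
$\pi_1(\cR_{g,0,l})\cong G*F_{2^{l-1}}$.

(iii) If $k=l=0$ and $g$ is even, then
$\pi_1(\cR_{g,0,0})\cong\langle\,G,\,t\mid t\,y^{g/2}=y^{g/2}\,t\,\rangle$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the locus of curves with a separating isolated node. Such a
curve is a union $\Sigma'\cup\sigma\Sigma'$, and the node is its only real
point. Hence $\Lambda$ is a closed hypersurface which meets no other wall,
and it is empty unless $k=0$ and $g$ is even.

\smallskip\noindent\textbf{Hyperbolic nodes.}
Let $X^1\subset\cF_{g,k,l}\setminus\Lambda$ be the set of curves with at most
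one separating real node, and let $D$ be a component of $X^1\setminus X$. A
curve of $D$ consists of two real subcurves without separating real nodes.
Their attaching points are not framed. By Proposition \ref{prop:comp}, the
components $D$ correspond to the generators $s(P|Q)$.

Let $\widetilde D\to D$ be the double covering of co-orientations. One of the
two subcurves has genus at least three. Fix the other one, with a framing at
its attaching point, and let the first one vary in its own space
$X_{g',k',l'}$, framed at the attaching point as well. This defines a map
$X_{g',k',l'}\to\widetilde D$ which is compatible with $\Phi$. The source is
connected, and reversing the framing at the attaching point reverses the
co-orientation. Therefore $\widetilde D$ is connected. Moreover,
$\Phi:\pi_1(\widetilde D)\to A$ is surjective by Proposition
\ref{prop:comp}(iv).

By van Kampen's theorem and Theorem \ref{thm:X}, the group $\pi_1(X\cup D)$
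is the push-out of
$$
A\xleftarrow{\ \Phi\ }\pi_1(\widetilde D)\longrightarrow\pi_1(D).
$$
The homomorphism $\Phi$ is defined on all of $\pi_1(D)$. Together with the
co-orientation character, it maps $\pi_1(D)$ onto $A\times\Z/2$, and the
kernel is the kernel of the left arrow. So the push-out is $A\times\Z/2$.
Adding all components, we find that $\pi_1(X^1)$ is the direct product of $A$
and a free product of groups $\langle s_D\rangle$ of order two. A loop
$\gamma$ which crosses $D_1,\dots,D_m$ in this order represents
$(\Phi(\gamma),s_{D_1}\cdots s_{D_m})$.

To pass from $X^1$ to $\cF_{g,k,l}\setminus\Lambda$, we must kill the small
loops around the locus of curves with two separating real nodes; the strata
of higher codimension have no effect. Such a curve is a chain of three real
subcurves, described by a complete triple $P,Q,R$, and every triple occurs.
The two smoothings of the first node give $PQ$ and $\bar PQ$, because changing
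the sign of the smoothing parameter reverses one real branch relative to the
other (see \cite[\S4]{c1} for genus zero). The same holds for the second
node. As $\Phi$ vanishes on the small loop, this loop is the left side of
\eqref{eq:rel}, up to conjugation and inversion. Hence
$$
\pi_1(\cF_{g,k,l}\setminus\Lambda)=A\times W .
$$

\smallskip\noindent\textbf{Framings.}
The group $\pi_1(\cR_{g,k,l}\setminus\Lambda)$ is an extension of
$\{\pm1\}^k$ by $A\times W$. By Theorem \ref{thm:X}, the map $\Phi$ and the
monodromy of the framings identify $\pi_1(X/\{\pm1\}^k)$ with
$A\times\{\pm1\}^k$. The second factor splits the extension and commutes
with $A$. The conjugate of $s_D$ by $\varepsilon\in\{\pm1\}^k$ lifts to a loop
with $\Phi=0$ whose only separating crossing is with $\varepsilon D$, so it
equals $s_{\varepsilon D}$. Thus $\pi_1(\cR_{g,k,l}\setminus\Lambda)=G$, which
proves (i).

\smallskip\noindent\textbf{Isolated nodes.}
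Let $k=0$ and let $g$ be even. The hypersurface $\Lambda$ is co-oriented by
the appearance of an oval, and its complement is connected. Each of its
components therefore adds one generator, which conjugates the two push-offs
of the loops in that component.

If $l>0$, let $\Sigma'$ be the half containing $q_1$. Recording which of the
other $q_j$ lie on $\Sigma'$, we see that $\Lambda$ consists of $2^{l-1}$
copies of $\Mbar_{g/2,l+1}$. These are simply connected, and (ii) follows.

If $l=0$, then $\Lambda$ is the quotient of $\Mbar_{g/2,1}$ by complex
conjugation, so $\pi_1(\Lambda)=\Z/2$. The fiber of the real Hodge bundle is
the complex vector space $H^0(\Sigma',\omega_{\Sigma'})$ of dimension $g/2$,
and the generator of $\pi_1(\Lambda)$ reverses its complex structure. Hence
$\lambda$ takes the value $g/2$ on this generator. Each push-off lies in a
chamber and so has $e=h=0$. By Theorem \ref{thm:X}, both are equal to
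$y^{g/2}$. This proves (iii).
\end{proof}

Let $\delta$ be the number of unordered complete pairs of pieces with one
end, with the decorations forgotten. Let $\nu$ be $0$, $2^{l-1}$ and $1$ in
the cases (i), (ii) and (iii), respectively.

\begin{cor}
For $g\ge5$,
$H_1(\cR_{g,k,l};\Z)\cong\Z^{1+\nu}\oplus(\Z/2)^{2+k+\delta}$.
\end{cor}

\begin{proof}
The relations \eqref{eq:rel} become trivial after abelianizing and forgetting
the decorations. So we only have to see that generators which differ in their
decorations are conjugate in $G$. The signs of real labels are changed by
$\{\pm1\}^k$. In a piece of genus zero, \eqref{eq:rel} allows us to reverse
the sign of one conjugate pair, or to reverse two consecutive real labels. If
the piece has no other label, this is simply the reversal of the whole piece.
These operations connect all decorations.
\end{proof}

\subsection{Examples}

(i) Let $k=l=0$. The generators of $W$ are $s_1,\dots,s_{\lfloor g/2\rfloor}$,
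indexed by the smaller genus. For $i<j$, the triple of genera $(i,j-i,g-j)$
shows that $s_i$ and $s_j$ commute. With $n=\lfloor g/2\rfloor$ and $g\ge5$,
we obtain
$$
\pi_1(\cR_{g,0,0})\cong
\begin{cases}
\Z\times(\Z/2)^{n+2}&\text{if $g$ is odd},\\
\bigl(\Z\times(\Z/2)^{n+2}\bigr)*\Z&\text{if } g\equiv2\pmod 4,\\
\Z/2\times\Bigl(\bigl(\Z\times(\Z/2)^{n+1}\bigr)*\Z\Bigr)&\text{if } g\equiv0\pmod 4.
\end{cases}
$$

(ii) If $k+l\ge2$, then $W$ is infinite. Choose two labels. Consider the
generators with a piece of genus zero carrying exactly these two labels, and
those with a piece of genus one carrying only the first. No relation
\eqref{eq:rel} contains both kinds. Sending them to the two generators of
$\Z/2*\Z/2$, and all other generators to $1$, defines a surjection.

\section{The coarse moduli space}\label{sec:coarse}

Let $|\cR_g|$ be the topological space underlying $\cR_{g,0,0}$. This is the
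space of isomorphism classes of stable real curves considered in \cite{se}. An
automorphism $\varphi$ of a curve defines a loop of finite order in the
orbifold, namely a path from a point $v$ to $\varphi v$ in the chart. By
Armstrong's theorem \cite{ar,no}, the fundamental group of the coarse space is
the quotient of the orbifold group by the normal closure of these loops.

\begin{thm}\label{thm:coarse}
For every $g\ge2$, the group $\pi_1(|\cR_g|)$ is $\Z$ if $g$ is odd and $F_2$
if $g$ is even.
\end{thm}

\begin{proof}
We do not use Theorem \ref{thm:X}, so that the small genera are included. Put
$X=X_{g,0,0}$.

\smallskip\noindent\textbf{Generators.}
The chamber without ovals has $g+1\ge3$ crosscaps, so its loops again form a
group $\langle y\rangle$ of order two. For even $g$, let $C^*$ be the dividing
chamber with one oval. In every other chamber, all ovals are non-separating
cuts and any two of them define a corner of $X$. The non-separating cuts of
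$C^*$ form a single orbit under the twists, and they give one wall $w^*$. Let
$U$ be the union of all chambers, all non-separating isolated walls and, for
even $g$, the wall $w^*$. Apply Lemma \ref{lem:rules}(iii) by induction on the
number of ovals, and finally to $C^*$. It shows that every loop in $U$ lies in
$\langle y\rangle$.

Thus $\pi_1(X)$ is generated by $y$ and one loop for each remaining hyperbolic
wall. As in the proof of Theorem \ref{thm:X}, contracting an oval of the
normalization which contains neither $x$ nor $x'$ changes this loop only by
factors $y$. Apart from $w^*$, this leaves three walls. Their normalizations
are non-dividing with one oval, non-dividing with two ovals (for $g\ge3$), and
dividing with one oval (for odd $g$). We denote their loops by $a$, $b$ and
$c$. For odd $g$, form the corner \eqref{eq:corner} from a dividing curve of
genus $g-2$. Its four walls give $a$, $b$, $c$, $b$, up to inversion and
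factors $y$. Therefore $c$ is redundant, and $\pi_1(X)$ is generated by
$y,a,b$, where $b$ is absent for $g=2$. Note that $e(a)=\pm1$.

\smallskip\noindent\textbf{Automorphisms.}
Take a smooth real hyperelliptic curve if $g$ is odd, and a smooth real double
cover of a real elliptic curve if $g$ is even. The covering involution has
determinant $-1$ on the holomorphic differentials, so its loop is conjugate to
$y$. Hence $y$ is trivial in the coarse space.

Let $g\ge4$. Then the corner \eqref{eq:corner} can be formed from a
non-dividing curve, and the relations $ab=ba$ and $b^2=1$ hold modulo $y$ as
before. So $(e,h)$ identifies the quotient of $\pi_1(X)$ by the normal closure
of $y$ with $\Z\times\Z/2$, and it takes $b$ to $(0,1)$. Attach a real elliptic
curve, at three real fixed points of its involution $-1$, to three real points
of a curve of genus $g-3$. The automorphism which is $-1$ on the elliptic
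curve and the identity elsewhere negates the three smoothing parameters. Its
loop has $(e,h)=(0,1)$, so $b$ is trivial in the coarse space.

Let $g=3$. The curve $v^2=u(u^4-1)$ has the real automorphism
$\varphi(u,v)=(-1/u,\,v/u^3)$, whose square is the hyperelliptic involution.
Glue the points over $u=0$ and $u=\infty$. They are interchanged by $\varphi$,
and $\varphi$ negates the smoothing parameter. The wall of this curve is of
type (b), since walls of type (a) are co-oriented by the number of ovals.
Again $b$ is trivial in the coarse space.

For $1\le i\le g/2$, consider the curves whose only separating real node is
hyperbolic and splits off genus $i$. They form a connected locus by Proposition
\ref{prop:comp}. It adds one generator, for which we may take any loop whose
only separating crossing is with this locus. The hyperelliptic involution of a
component of genus $i$, attached at a real fixed point, gives such a loop.

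It follows that the coarse space of $\cR_{g,0,0}\setminus\Lambda$ has cyclic
fundamental group, generated by $a$. This group is infinite, because $e$
vanishes on all loops of finite order and $e(a)=\pm1$. For odd $g$ the proof
is complete. For even $g$, the hypersurface $\Lambda$ is connected and
co-oriented, and its fundamental group is finite. Both push-offs of this group
are trivial in $\Z$, so $\Lambda$ adds a free factor $\Z$.
\end{proof}

\end{document}
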